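\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,fullpage,enumitem,hyperref}

\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\theoremstyle{plain}
\newtheorem{thm}[defi]{Theorem}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{lem}[defi]{Lemma}
\newtheorem{cor}[defi]{Corollary}
\numberwithin{equation}{section}

\newcommand{\kk}{\Bbbk}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Dh}{\widehat{\mathcal{D}}}
\newcommand{\Hom}{\mathsf{Hom}}
\newcommand{\colim}{\operatorname*{colim}}
\newcommand{\cone}{\mathsf{cone}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\ot}{\otimes_\tau}
\newcommand{\eps}{\varepsilon}

\title[Rigidification of Unbounded Comodules]{Rigidification of Unbounded Comodules and Finite Generation of Cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\kk$ be a field, and let $C$ be the chain coalgebra of a simply connected space or a simply connected cocommutative differential graded coalgebra. P\'eroux proved that connective homotopy coherent $C$-comodules can be rigidified. We determine exactly when this holds for all comodules. In positive characteristic, strict comodules model homotopy coherent comodules if and only if the cohomology algebra of $C$ is finitely generated. Otherwise the comparison functor is neither full nor essentially surjective. We also give the exact criterion in characteristic zero, where finite generation is sufficient but not necessary.
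\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Rigidifying coactions}
Strict modules over a differential graded algebra model all of its homotopy coherent modules, with no condition on the algebra or the modules \cite[4.3.3.17]{HA}. For a differential graded coalgebra $C$ over a field $\kk$, the corresponding question concerns the functor
\[
\gamma_C\colon \D(C)\longrightarrow \Dh(C).
\]
Its source is the category of strict differential graded comodules, localized at the quasi-isomorphisms. Its target is the $\infty$-category of $C$-comodules in the derived $\infty$-category $\D(\kk)$. P\'eroux \cite{peroux} proved that the connective version of $\gamma_C$ is an equivalence when $C$ is simply connected. In the unbounded setting, Petersen, Roca i Lucio and Yalin \cite{PRY} have since obtained point-set models for coalgebras over cofibrant operads. Those models keep all the higher cooperations, so they do not decide whether a coaction can be made strictly coassociative.

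\subsection*{Beyond the connective range}
An element of a strict comodule involves only a finite-dimensional part of $C$. An element of a coherent comodule has infinitely many higher coactions. Almost all of them vanish for degree reasons in the setting of \cite{peroux}, but in an unbounded comodule each may involve a new part of $C$. A related failure is known in algebraic geometry. Building on an example of Neeman \cite{neeman}, Hall, Neeman and Rydh \cite{HNR} showed that the analogous functor for representations of $\mathbb{G}_a$ in positive characteristic is not full.

\subsection*{Results}
We say that $C$ is \emph{of commutative type} if it is either the normalized chain coalgebra $C_*(X;\kk)$ of a $1$-reduced simplicial set, or a simply connected cocommutative differential graded coalgebra. The first case covers all simply connected spaces. We solve the rigidification problem for comodules over these coalgebras, with no finiteness assumption.

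\begin{thm}[Theorem \ref{thm: main}]\label{THEOREM 1}
Let $C$ be a coalgebra of commutative type over a field of positive characteristic. The following are equivalent:
\begin{itemize}
\item the functor $\gamma_C$ is an equivalence of $\infty$-categories;
\item the functor $\gamma_C$ is full on homotopy categories;
\item every homotopy coherent $C$-comodule is equivalent to a strict one;
\item the algebra $H^*(C^\vee)$ is finitely generated.
\end{itemize}
In characteristic zero the same holds with the last condition replaced by the following one: a commutative model of $C^\vee$ acquires finite-dimensional cohomology after adjoining finitely many generators of odd degree.
\end{thm}

Thus comodules over $C_*(X;\Fp)$ can be rigidified precisely when $H^*(X;\Fp)$ is Noetherian. This holds for simply connected finite complexes and for classifying spaces of connected compact Lie groups. It fails for $BU$, $K(\mathbb{Z},3)$ and $\Omega S^3$. The obstruction persists over the sphere spectrum, where Hess and Shipley \cite{HS} have related strict comodules to parametrized objects.

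\begin{cor}[Corollary \ref{cor: spectra}]
Let $X$ be simply connected, and suppose that $H^*(X;\Fp)$ is not finitely generated for some prime $p$. Then some homotopy coherent $\Sigma^\infty_+X$-comodule spectrum is not the total homology of any parametrized spectrum over $X$.
\end{cor}

\subsubsection*{On the proof}
The difficult implication is from rigidification to finite generation. Put $B=C^\vee$. Rigidification first shows that the augmentation of a truncation of $B$ lifts to a finite stage of the bar resolution of $\kk$. That stage has finite length but in general infinite rank. The central step, Theorem \ref{thm: finite rank}, replaces it with a module of finite rank by means of an iterated averaging operator on the bar construction. A tensor nilpotence theorem then produces the generators. For spaces, this last step uses the work of Lannes \cite{lannes}.

Several of the tools have classical sources. Lemma \ref{lem: sum} exploits infinite sums in the spirit of \cite{neeman, HNR}. The use of a Koszul complex as a compact generator follows Dwyer, Greenlees and Iyengar \cite{DGI}. Lemma \ref{lem: coideal} adapts Sweedler's argument on integrals \cite{sweedler}. Deducing nilpotence from a vanishing line goes back to \cite{DHS, HoS}. The method of killing classes in an $\mathbb{E}_\infty$-ring was used for related purposes by Mathew \cite{mathew} and Riedel \cite{riedel}. The closest earlier finite generation result is that of Dwyer and Wilkerson \cite{DW} for finite loop spaces.

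\subsubsection*{On the characteristic}
The two criteria in Theorem \ref{THEOREM 1} are different. In characteristic zero, take $B=\Lambda(u,v,w,x)$ with $u,v,w$ closed of degree $3$ and $dx=uvw$. Its cohomology is infinite-dimensional and every class of positive degree is nilpotent, so it is not finitely generated. Adjoining $e$ and $e'$ with $de=uv$ and $de'=x-ew$ makes the cohomology finite-dimensional. Hence comodules over $B^\vee$ can be rigidified.

\subsubsection*{On the commutativity condition}
Theorems \ref{thm: sufficient} and \ref{thm: finite length} give a sufficient condition and a necessary condition that require no commutativity. We do not obtain an exact criterion in that generality, nor over the sphere spectrum.

\subsection*{Outline}
Section \ref{sec: comodules} compares strict and coherent comodules. We prove rigidification in Section \ref{sec: rigidifying} and construct the obstruction to it in Section \ref{sec: obstruction}. Sections \ref{sec: rank} and \ref{sec: nilpotence} contain the finite rank theorem and the nilpotence theorem. We conclude in Section \ref{sec: criterion}.

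\subsection*{Notation}
\begin{enumerate}
\item Complexes are unbounded, $M^i=M_{-i}$, and $M^\vee$ is the linear dual. \emph{Finite type} means finite-dimensional in each degree. Koszul signs are suppressed.
\item All differential graded coalgebras denoted $C$ are \emph{simply connected}: $C_{<0}=0$, $C_0=\kk$ and $C_1=0$. We write $B=C^\vee$, and $\D(B)$ for the derived $\infty$-category of left $B$-modules.
\item We write $\Hom$ for complexes of maps and $[-,-]$ for maps in a homotopy category. A \emph{ghost} is a map that is zero on homology. An \emph{$n$-fold ghost} is a composite of $n$ ghosts.
\item The bar construction of $B$ is denoted $O$, and $O_s\subseteq O$ is spanned by the words of length at most $s$. Each letter has cohomological degree at least $1$. Twisted tensor products are denoted $\ot$. We put $F_n=B\ot O_n$. This is the $n$-th stage of the bar resolution $B\ot O\to\kk$.
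\item If $C$ is of commutative type, then $B$ is an $\mathbb{E}_\infty$-algebra. Moreover $O$ and the cobar construction $\Omega C$ are differential graded Hopf algebras, naturally in the cocommutative coalgebra or the simplicial set. The first case uses shuffles; for the second see \cite{BF, GV, baues}.
\end{enumerate}

\section{Strict and coherent comodules}\label{sec: comodules}

Right differential graded $C$-comodules form a combinatorial model category, enriched in complexes, whose cofibrations are the monomorphisms and whose weak equivalences are the quasi-isomorphisms \cite[6.3.7]{HKRS}, \cite{GKR}. The $\infty$-categories $\D(C)$ and $\Dh(C)$ are stable and presentable. The functor $\gamma=\gamma_C$ is constructed as in \cite[\S3]{peroux}. It commutes with the forgetful functors $U$ and with their right adjoints $V\mapsto V\otimes C$. In particular it is conservative and preserves colimits. We often omit it from the notation.

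Since $\Dh(C)$ is comonadic over $\D(\kk)$, we have
\[
\Hom_{\Dh(C)}(M,N)\simeq \mathsf{Tot}\,\Hom_\kk(M,N\otimes C^{\otimes\bullet}).
\]
Therefore a tower $(Z_n)$ in $\Dh(C)$ has zero limit whenever $\lim_n (Z_n\otimes C^{\otimes q})\simeq 0$ in $\D(\kk)$ for every $q$. This applies to increasingly connective towers. It also applies to towers of ghosts, since a ghost is null in $\D(\kk)$.

\begin{lem}\label{lem: ff}
The map $\Hom_{\D(C)}(Y,N)\to\Hom_{\Dh(C)}(Y,N)$ is an equivalence if $N$ lies in the thick subcategory generated by the cofree comodules, or if $N$ is bounded below.
\end{lem}

\begin{proof}
The first case follows by adjunction. For the second we use the cobar tower $E(n)$ of $N$ from \cite[Theorem 2.5]{peroux}. It is a tower of fibrations with cofree layers. It is uniformly bounded below and stabilizes in each degree, and its limit $\Omega(N,C,C)$ is a fibrant replacement of $N$. So $N\simeq\lim E(n)$ in $\D(C)$. The fibers of $N\to E(n)$ are increasingly connective, so the same holds in $\Dh(C)$.
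\end{proof}

For $M\in\Dh(C)$, let $IM$ be the fiber of the coaction $M\to M\otimes C$. The map $IM\to M$ is a ghost, and every ghost into $M$ lifts to $IM$. Hence every $n$-fold ghost into $M$ lifts to $I^nM$. The cofiber $M/I^nM$ is a finite extension of cofree comodules, so it has a strict model by Lemma \ref{lem: ff}. We have $M\simeq\lim_n M/I^nM$.

\begin{lem}\label{lem: sum}
For each $n\geq 1$, let $f_n\colon P\to Y_n$ be an $n$-fold ghost in $\Dh(C)$. Then there is a ghost $f\colon P\to\bigoplus_n Y_n$ in $\Dh(C)$ with components $f_n$.
\end{lem}

\begin{proof}
Consider the tower $T_s=\bigoplus_{n\leq s}Y_n\oplus\bigoplus_{n>s}Y_n/I^sY_n$. The fibers of $\bigoplus_nY_n\to T_s$ form a tower of ghosts, so $\bigoplus_n Y_n\simeq\lim_s T_s$. The maps $(f_1,\dots,f_s,0,\dots)\colon P\to T_s$ are compatible up to homotopy, because $f_{s+1}$ lifts to $I^sY_{s+1}$. They therefore come from a map $f$ to the limit. It is a ghost since its components are.
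\end{proof}

Strict comodules obey a finiteness constraint. Let $D$ range over the finite-dimensional differential graded subcoalgebras of $C$ containing $C_0$. Each $D^\vee$ is a comodule, with an augmentation $\eps_D\colon D^\vee\to\kk$. For a strict comodule $Y$, evaluation at $1$ identifies the complex of colinear maps $D^\vee\to Y$ with the subcomplex of elements whose coaction lies in $Y\otimes D$. These subcomplexes exhaust $Y$, by the fundamental theorem of coalgebras. Taking $Y$ fibrant gives
\begin{equation}\label{eq: finite support}
\colim_D\,[D^\vee,Y]_{\D(C)}\cong H_0(Y).
\end{equation}

\begin{lem}\label{lem: change}
A quasi-isomorphism $C\to C'$ identifies $\gamma_C$ with $\gamma_{C'}$. If $H_*(C)$ has finite type, then $C$ is connected by quasi-isomorphisms to a simply connected coalgebra of finite type.
\end{lem}

\begin{proof}
Corestriction commutes with $\gamma$ and is an equivalence on coherent comodules. By simple connectivity, $\Omega C\to\Omega C'$ is a quasi-isomorphism. Koszul duality \cite[\S\S6.4--6.5]{positselski} then identifies the coderived categories of both $C$ and $C'$ with the derived category of $\Omega C'$, through $Y\mapsto Y\ot\Omega C'$. So corestriction is an equivalence of coderived categories. It preserves underlying complexes, and hence remains an equivalence on the quotients by acyclic comodules. These quotients are the homotopy categories of $\D(C)$ and $\D(C')$.

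For the second claim, let $A\to\Omega C$ be a minimal free model. It is connected and of finite type, and we use $C\to \mathsf{Bar}(\Omega C)\leftarrow\mathsf{Bar}(A)$.
\end{proof}

We finish with some facts on $B$-modules. If $C$ has finite type, strict comodules are the same as \emph{torsion} left $B$-modules, in which each element is killed by some $B^{>j}$. For any module $M$, let $\tau^{\leq d}M$ be the quotient by $M^{>d}$ and a complement of the cocycles in $M^d$. It has the cohomology of $M$ in degrees at most $d$, and $B^{>0}$ kills its part of degree $d$. By induction on dimension, a module with finite-dimensional cohomology therefore lies in the thick subcategory generated by $\kk$.

Put $B_j=B/B^{>j}$, with augmentation $\eps_j\colon B_j\to \kk$. As $B$ is simply connected, $B^{>j}$ has a semifree resolution generated in degrees greater than $j$. Using truncations, we obtain
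\begin{equation}\label{eq: bounded}
\colim_j\,[B_j,N]_{\D(B)}\cong H^0(N)\qquad\text{if $H^*(N)$ is bounded.}
\end{equation}

\section{Rigidifying unbounded coactions}\label{sec: rigidifying}

\begin{defi}
A \emph{finite Koszul tower} for $B$ is a sequence $B=K_0,K_1,\dots,K_r$ in $\D(B)$ such that $K_i$ is the cone of a self-map $v_i$ of $K_{i-1}$ of positive cohomological degree, and $H^*(K_r)$ is finite-dimensional.
\end{defi}

\begin{thm}\label{thm: sufficient}
If $B=C^\vee$ has a finite Koszul tower, then $\gamma_C$ is an equivalence.
\end{thm}

\begin{proof}
The cokernel of $v_i$ on $H^*(K_{i-1})$ embeds in $H^*(K_i)$. By descending induction, $H^*(B)$ has finite type. So we may assume that $C$ has finite type, by Lemma \ref{lem: change}. We represent the $K_i$ by finite semifree modules and the $v_i$ by strict maps. For large $d$, the finite-dimensional comodules $P_d=\tau^{\leq d}K_r$ are quasi-isomorphic to $K_r$. Let $P$ be one of them.

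If $Y$ is a torsion module, then $\Hom_B(K_r,Y)=\colim_d\Hom_B(P_d,Y)$, since $K_r$ is finitely generated. If $Y$ is fibrant as a comodule, the transition maps are eventually quasi-isomorphisms. Hence
\begin{equation}\label{eq: strict P}
\Hom_{\D(C)}(P,Y)\simeq\Hom_{\D(B)}(K_r,Y)\qquad\text{for all }Y\in\D(C).
\end{equation}

Coherent comodules also have underlying $B$-modules. Indeed, on either $\D(C)$ or $\Dh(C)$, natural transformations $V\otimes U\to U$ correspond by adjunction to transformations $V\otimes-\otimes C\to\id_{\D(\kk)}$. So $\gamma$ identifies the endomorphism algebras of the two forgetful functors. The action of $B$ thus extends, and gives a colimit-preserving functor $\Dh(C)\to\D(B)$ compatible with $\gamma$. We claim that
\begin{equation}\label{eq: coherent P}
\Hom_{\Dh(C)}(P,M)\simeq\Hom_{\D(B)}(K_r,M)\qquad\text{for all }M\in\Dh(C).
\end{equation}
This holds for $M/I^nM$, by \eqref{eq: strict P} and Lemma \ref{lem: ff}. It follows for $M$, because the tower of ghosts $I^nM$ has zero limit in both $\Dh(C)$ and $\D(B)$.

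So $P$ is compact in both $\D(C)$ and $\Dh(C)$, with the same endomorphism algebra. Since $\gamma$ is conservative, it remains to show that $\Hom_{\D(B)}(K_r,M)\neq0$ for every nonzero $M\in\Dh(C)$.

We first show that $v_i$ acts locally nilpotently on $[K_{i-1},\Sigma^*M]_{\D(B)}$. If $n$ is at least the number of cells of $K_{i-1}$, then $n$-fold ghosts kill all maps out of $K_{i-1}$. So this group embeds in $[K_{i-1},\Sigma^*M/I^nM]$, and we may replace $M$ by a strict comodule $Y$. A strict map $\varphi\colon K_{i-1}\to Y$ vanishes in large cohomological degrees, so $\varphi v_i^l=0$ for large $l$.

A locally nilpotent endomorphism of a nonzero vector space is not invertible. Thus $\Hom_{\D(B)}(K_{i-1},M)\neq0$ implies $\Hom_{\D(B)}(K_i,M)\neq 0$, and we conclude by induction from $K_0=B$.
\end{proof}

\section{The obstruction to rigidification}\label{sec: obstruction}

\begin{defi}
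We call $C$ \emph{weakly rigid} if at least one of the following holds: $\gamma_C$ is full on homotopy categories; or every homology class of every $M\in\Dh(C)$ is in the image of a map from a strict comodule to $M$.
\end{defi}

\begin{lem}\label{lem: weakly rigid}
Let $C$ be weakly rigid. For each $n\geq1$, let $f_n\colon\kk\to Y_n$ be an $n$-fold ghost in $\D(C)$ with $Y_n$ bounded below. Then there is a finite-dimensional subcoalgebra $D$ such that $f_n\eps_D=0$ in $\D(C)$ for all $n$.
\end{lem}

\begin{proof}
Let $f\colon\kk\to\bigoplus Y_n$ be the ghost given by Lemma \ref{lem: sum}. By Lemma \ref{lem: ff} it suffices to find $D$ with $f\eps_D=0$ in $\Dh(C)$. If $f$ comes from $\D(C)$, this follows from \eqref{eq: finite support}.

In the other case, let $M$ be the fiber of $f$ and lift $1\in H_0(\kk)$ to $H_0(M)$. By hypothesis and \eqref{eq: finite support}, the lift is the image of $1$ under a map $D^\vee\to M$. The composite $D^\vee\to M\to\kk$ comes from $\D(C)$, by Lemma \ref{lem: ff}. By \eqref{eq: finite support} it equals $\eps_D$ after enlarging $D$. Hence $f\eps_D=0$.
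\end{proof}

\begin{prop}\label{prop: finite type}
If $C$ is weakly rigid and of commutative type, then $H_*(C)$ has finite type.
\end{prop}

\begin{proof}
Suppose that $m$ is minimal with $H_m(C)$ infinite-dimensional. Put $A=\Omega C$, with augmentation ideal $\overline{A}$. In the exact sequence $H_{m-1}(\overline A)\to H_m(C)\to H_{m-2}(\overline A^2)$, the last term is finite-dimensional, as the filtration by word length shows. So there are cycles $b_{n,i}\in A_{m-1}$, for $1\leq i\leq n$, whose linear parts $c_{n,i}$ are all linearly independent in $H_m(C)$. The graded endomorphism algebra of $\kk$ in $\D(C)$ is $H_*(A)$. Thus $a_n=b_{n,1}\cdots b_{n,n}$ defines an $n$-fold ghost from $\kk$ to a shift of $\kk$.

Use the fibrant replacement $A\ot C$ of $\kk$. Lemma \ref{lem: weakly rigid} gives a finite-dimensional $D$ such that every $a_n\otimes 1$ is a boundary in $A\ot D$. We may assume that $\Omega D$ is a Hopf subalgebra of $A$, by enlarging $D$ to the chains of a finite simplicial subset if necessary.

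For all but finitely many $n$, the elements $c_{n,1},\dots,c_{n,n}$ are independent modulo $D_m$ and boundaries. Fix such an $n$, and choose cocycles $\alpha_i\in B^m$ that vanish on $D$ and satisfy $\alpha_i(c_{n,l})=\delta_{il}$. View $\alpha_i$ as a cocycle on $A$ supported on words of length one. Then $\alpha_i(aa')=\alpha_i(a)\eps(a')$ for $a'\in\Omega D$. The convolution product $\lambda=\alpha_1\cdots\alpha_n$ has the same property, so $\lambda\otimes\eps$ is a cocycle on $A\ot D$.

Each $\alpha_i$ vanishes on decomposables and has degree $m-1$. Hence the only terms of the iterated coproduct of $a_n$ that contribute to $\lambda(a_n)$ are permutations of $b_{n,1}\otimes\dots\otimes b_{n,n}$. We obtain $\lambda(a_n)=\pm1$, a contradiction.
\end{proof}

\begin{defi}
A \emph{bounded unit} for a map $F\to\kk$ in $\D(B)$ is a map $N\to F$ such that $H^*(N)$ is bounded and $H^0(N)\to\kk$ is nonzero.
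\end{defi}

By \eqref{eq: bounded}, a bounded unit exists if and only if $\eps_j$ lifts to $F$ for all large $j$. The existence of a bounded unit for $F_n\to\kk$, or for some perfect module mapping to $\kk$, is invariant under quasi-isomorphisms of $B$.

\begin{thm}\label{thm: finite length}
If $C$ is weakly rigid and $H_*(C)$ has finite type, then $F_n\to\kk$ has a bounded unit for some $n$.
\end{thm}

\begin{proof}
We may assume that $C$ has finite type. Put $R_0=B\ot O\simeq\kk$ and $R_i=R_0/F_{i-1}$. The standard contracting homotopy of $R_0$ raises length by one, so each $R_i\to R_{i+1}$ is a ghost.

Suppose that the conclusion fails. Then $B_n\to\kk\simeq R_0\to R_n$ is nonzero in $\D(B)$ for every $n\geq 1$. We have $R_n\simeq\lim_d R_n/R_n^{>d}$. The groups $[B_n,\Sigma^iR_n/R_n^{>d}]$ are finite-dimensional, because $\mathsf{Ext}_B(\kk,\kk)$ has finite type. So there is no $\lim^1$ term, and the composite to $Y_n=R_n/R_n^{>d}$ is nonzero for some $d\geq0$. Consider the maps of finite-dimensional comodules
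\[
\kk\xleftarrow{\ \simeq\ }\tau^{\leq d+n+1}R_0\longrightarrow R_0/R_0^{>d+n}\longrightarrow R_1/R_1^{>d+n-1}\longrightarrow\cdots\longrightarrow R_n/R_n^{>d}.
\]
The last $n$ are ghosts. Indeed, each of them kills the top degree, and a cocycle of lower degree is a cocycle of $R_i$. We obtain $n$-fold ghosts $f_n\colon\kk\to Y_n$ in $\D(C)$ with $f_n\eps_n\neq0$. Every finite-dimensional subcoalgebra is contained in $C_{\leq n}=B_n^\vee$ for large $n$, so this contradicts Lemma \ref{lem: weakly rigid}.
\end{proof}

\section{From finite length to finite rank}\label{sec: rank}

This section is devoted to the following result. We keep its hypotheses throughout.

\begin{thm}\label{thm: finite rank}
Let $C$ be of commutative type, with homology of finite type. If $F_n\to\kk$ has a bounded unit, then so does some map $W\to\kk$ with $W$ a perfect $B$-module.
\end{thm}

The filtration $O_s$ is the coradical filtration of $O$. It is therefore respected by the product $\mu$ and the antipode $\chi$, as well as by the deconcatenation $\Delta$. We write $\overline O$ for the augmentation ideal, and use upper indices for cohomological degree.

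\subsection{A Coideal Subalgebra}
Fix $j\geq 0$ such that $\eps_{j+1}$ lifts to $F_n$, and put
\[
S=\{f\in O : \Delta f-f\otimes1\in O\otimes O^{>j}\},\qquad S_s=S\cap O_s.
\]
This is a subalgebra, because $O^{>j}$ is an ideal. It is spanned by the empty word and the words whose last letter comes from $B^{>j+1}$. So it is a subcomplex, and $\Delta S\subseteq O\otimes S$.

\begin{lem}\label{lem: coideal}
Every cocycle of $S_s$ of sufficiently large degree is cohomologous in $O_{s+n+1}$ to a cocycle of $O_{s-1}$.
\end{lem}

\begin{proof}
Put $r=n+2$, and let $E$ be the $r$-th page of the spectral sequence of the length filtration on $O$. Its part of length $s$ is
\[
E^s=\mathsf{im}\big(H^*(O_s/O_{s-r})\longrightarrow H^*(O_{s+r-1}/O_{s-1})\big).
\]
By the K\"unneth theorem, $E$ is a connected bigraded Hopf algebra. Let $L\subseteq E$ be the image of the $r$-th page for $S$. It is a subalgebra with $\Delta L\subseteq E\otimes L$. It suffices to prove that $L$ is finite-dimensional.

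We first show that $L^s=0$ for $s>n$. The functor $\Phi(M)=(O_s/O_{s-r})\ot M$ preserves quasi-isomorphisms. The inclusion of $S_s/S_{s-r}$ in $\Phi(\kk)$ factors through $\Phi(B_{j+1})$ by the chain map $z\mapsto z\otimes1$. On cohomology it therefore factors through $\Phi(F_n)$. The two projections $O\ot B\ot O\to O$ are homotopic by concatenation,
\[
h(u\otimes b\otimes v)=\pm[u\,|\,b-\eps(b)\,|\,v].
\]
The homotopy $h$ sends $O_s\ot F_n$ into $O_{s+r-1}$, and $O_{s-r}\ot F_n$ into $O_{s-1}$. On $O_s\ot F_n$, the second projection lands in $O_n\subseteq O_{s-1}$. So $\Phi(F_n)\to\Phi(\kk)\to O_{s+r-1}/O_{s-1}$ is null-homotopic, and $L^s=0$.

Now let $t\in L$ be a nonzero bihomogeneous element of maximal length. Then $xt=\eps(x)t$ for all $x\in L$. Since $\Delta x\in E\otimes L$, we get
\[
(1\otimes x)\Delta t=\sum(\chi(x_{(1)})\otimes1)\,\Delta(x_{(2)}t)=(\chi(x)\otimes1)\Delta t.
\]
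Apply to the second factor a functional that is supported in the bidegree of $t$ and sends $t$ to $1$. The right side gives $\pm\chi(x)$. The left side gives an element of the span of the finitely many left factors of $\Delta t$. The antipode of $E$ is bijective, so $L$ is finite-dimensional.
\end{proof}

\subsection{Averaging}
We now move an arbitrary cocycle into $S$, at the cost of products of shorter words.

\begin{lem}\label{lem: averaging}
Let $s\geq1$. For every cocycle $z\in O_s$ of sufficiently large degree, there is a cocycle $y\in O_{s-1}\otimes O_{s-1}$ of the same degree with $z+\mu(y)\in S_s$.
\end{lem}

\begin{proof}
For $w\geq1$, let $p_w\colon O\to O$ be the identity in degrees below $w$, zero in degrees above $w$, and a filtration-preserving retraction onto the cocycles in degree $w$. This is a filtered chain map. So is the convolution
\[
\Pi_w=\id*(p_w\chi),\qquad \Pi_w(f)=\sum f_{(1)}\cdot p_w\chi(f_{(2)}).
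\]
If $f\in O_s$ is a cocycle of degree greater than $w$, then
\begin{equation}\label{eq: correction}
\Pi_wf=f+\mu(y),\qquad y=(\id\otimes p_w\chi)(\Delta f-f\otimes1-1\otimes f),
\end{equation}
and $y$ is a cocycle of $O_{s-1}\otimes O_{s-1}$.

Let $J^l_a$ be spanned by the products of $l$ nonempty words of total length at most $a$. Put
\[
J(l)=\sum_{a+b\leq s}J_a^l\otimes(\overline O\cap O_b).
\]
Note that $J(s)=0$. Say that $f\in O_s$ is \emph{$(e,l)$-invariant} if
\[
\Delta f-f\otimes1\in J(l)+O\otimes O^{>e}.
\]
Every element of $O_s$ of degree greater than $e$ is $(e,1)$-invariant. Every $(j,s)$-invariant element lies in $S_s$.

We claim that \emph{if $f$ is $(2e+1,l)$-invariant, then $\Pi_{e+1}f$ is $(e,l+1)$-invariant.} Write $p=p_{e+1}$, and let $i_1,i_2\colon O\to O\otimes O$ be the two inclusions. In the convolution algebra of maps $O\to O\otimes O$ we have $\Delta=i_1*i_2$. Hence
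\begin{equation}\label{eq: defect}
\Delta\Pi_{e+1}-i_1\Pi_{e+1}=i_1*\theta,\qquad\text{where }\theta=i_2*(\Delta p\chi)-i_1p\chi.
\end{equation}
The map $\theta$ preserves degree and filtration, and takes values in $O\otimes\overline O$. We examine $\theta(g)$ in three ranges.
\begin{itemize}
\item If $|g|\leq e$, we may replace $p$ by the identity. Then $\theta(g)=0$, because $\Delta\chi=(i_2\chi)*(i_1\chi)$.
\item If $|g|>2e+1$, then $p\chi(g)=0$, and $p\chi(g_{(2)})\neq0$ forces $|g_{(1)}|>e$. So $\theta(g)\in O\otimes O^{>e}$.
\item If $e<|g|\leq2e+1$, then $\theta(g)\in\overline O\otimes\overline O+O\otimes O^{>e}$ for degree reasons.
\end{itemize}
By \eqref{eq: defect}, the element to be studied is $\sum(f_{(1)}\otimes1)\theta(f_{(2)})$. Modulo $O\otimes O^{>e}$, only the part of $\Delta f$ with $f_{(2)}$ in the third range contributes. That part lies in $J(l)$ by hypothesis. Applying $\theta$ multiplies the left factor by one more nonempty word and does not increase the total length. The result lies in $J(l+1)$, which proves the claim.

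Put $e_s=j$ and $e_l=2e_{l+1}+1$ for $l<s$. If $|z|>e_1$, the claim shows that $\Pi_{e_s+1}\cdots\Pi_{e_2+1}z$ is $(j,s)$-invariant. It has the required form by \eqref{eq: correction}.
\end{proof}

\begin{prop}\label{prop: bar finite}
For every $s$ there is $s'\geq s$ such that $H^d(O_s)\to H^d(O_{s'})$ is zero for all large $d$.
\end{prop}

\begin{proof}
The case $s=0$ is clear. Suppose that cocycles of $O_{s-1}$ of degree greater than $d'$ are coboundaries in $O_t$, where $t\geq s$. Let $z\in O_s$ be a cocycle of large degree, and take $y$ as in Lemma \ref{lem: averaging}. By Lemma \ref{lem: coideal} and the inductive hypothesis, $z+\mu(y)$ is a coboundary in $O_{t+n+1}$. By the K\"unneth theorem, $y$ is cohomologous in $O_{s-1}\otimes O_{s-1}$ to a sum of tensors of cocycles. If $|z|>2d'$, one factor of each tensor is a coboundary in $O_t$. So $\mu(y)$ is a coboundary in $O_{2t}$, and $s'=2t+n+1$ suffices.
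\end{proof}

\subsection{Passing to Finite Rank}
The remaining input from commutativity is that the left $B$-module $B^\vee\otimes^{\mathbb L}_B\kk$ is equivalent to a complex $V$ with trivial action. Indeed, $B$ is an $\mathbb E_\infty$-algebra, so the bimodules $B$ and $B^\vee$ are restricted along the multiplication $B\otimes B\to B$. The tensor product in question is then the one in the symmetric monoidal $\infty$-category $\D(B)$, and it is a module over the commutative $B$-algebra $\kk$.

This property and Proposition \ref{prop: bar finite} are invariant under quasi-isomorphisms, and we no longer need the product on $O$. We therefore replace $C$ by a model of finite type. Put $Y=C\ot O$. This is a torsion left $B$-module representing $B^\vee\otimes^{\mathbb L}_B\kk$.

Recall that $\Hom_\kk(O\ot Y,V)$ computes $\Hom_{\D(B)}(Y,V)$. We call a homogeneous map $g\colon O\ot Y\to V$ \emph{locally finite} if, for each $y$ and $s$, we have $g(u\otimes y)=0$ for all $u\in O_s$ of sufficiently large degree.

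Let $O(s)\subseteq O_s$ be the sum of $O^{<s}$ and the cocycles of degree $s$. It is a finite-dimensional differential graded left $O$-subcomodule. Put $Q_s=O_s/O(s)$. For each $s$ there is $s'$ such that
\begin{equation}\label{eq: ind-zero}
H^*(Q_s)\longrightarrow H^*(Q_{s'})\quad\text{is zero.}
\end{equation}
In large degrees this is Proposition \ref{prop: bar finite}. The remaining classes span a finite-dimensional space, and they die because $\colim_s Q_s=0$.

\begin{lem}\label{lem: locally finite}
There is a locally finite chain map $g\colon O\ot Y\to V$ whose restriction $g_0\colon Y\to V$ is a quasi-isomorphism.
\end{lem}

\begin{proof}
For any torsion module $Z$, the locally finite maps form a subcomplex of $\Hom_\kk(O\ot Z,V)$. It suffices to show that its inclusion is a quasi-isomorphism. For $Z=\kk$ the inclusion is
\[
\lim_s\,(O_s^\vee\otimes V)\longrightarrow\lim_s\,(O(s)^\vee\otimes V).
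\]
Both towers are surjective, and the cohomology of the kernel tower $Q_s^\vee\otimes V$ is pro-zero by \eqref{eq: ind-zero}. So the map is a quasi-isomorphism. Applying $\Hom_\kk(Z,-)$ proves the claim when $Z$ has trivial action.

In general, the submodules $Z_i=\{z : B^{>i}z=0\}$ exhaust $Z$ and have successive quotients with trivial action. Both complexes are exact functors of $Z$, and they turn this union into the limit of a surjective tower. The claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: finite rank}]
Identify $\Hom_B(B\ot Q_s,Y)$ with the linear maps $\varphi\colon Q_s\to Y$. Let $\Gamma_s$ consist of those that vanish on $Q_s$ in all large degrees. It is a subcomplex because $Y$ is torsion. If $\rho\colon Q_s\to O_s\otimes Q_s$ is the coaction, then
\[
\varphi\longmapsto g\circ(\id\otimes\varphi)\circ\rho
\]
is a chain map $\Gamma_s\to Q_s^\vee\otimes V$, compatible with restriction in $s$. It lands in the uncompleted tensor product because $g$ is locally finite. The length filtration of $Q_s$ is finite and has quotients with trivial coaction, and on these our map is $\id\otimes g_0$. So it is a quasi-isomorphism. By \eqref{eq: ind-zero}, the tower $H^*(\Gamma_s)$ is pro-zero.

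On the other hand, $B$ and $Q_s$ have finite type and lie in non-negative cohomological degrees. Hence $\Gamma_s=(B\ot Q_s)^\vee\ot O$, and its linear dual is $\Hom_B(B\ot O,B\ot Q_s)$. It follows that
\[
\colim_s\,[N,\Sigma^i B\ot Q_s]_{\D(B)}=0
\]
for $N=\kk$ and all $i$, and then for every finite-dimensional $N$.

Apply this to a lift $B_j\to F_n$ of $\eps_j$, for large $j$. For large $s$, the composite $B_j\to F_n\to F_s\to B\ot Q_s$ is zero. So $\eps_j$ lifts to $W=B\ot O(s)$, which is a finite semifree module.
\end{proof}

\section{A nilpotence theorem}\label{sec: nilpotence}

In this section $B$ is an $\mathbb E_\infty$-algebra, and tensor products of modules are derived over $B$. For a finite sequence $x$ of classes of positive degree, put $K(x)=\bigotimes_i\cone(x_i)$. Each $x_i^2$ acts as zero on $K(x)$. An object is zero if the cone of a nilpotent self-map is zero. Consequently,
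\begin{equation}\label{eq: radical}
\text{if $M\otimes K(x)=0$ and $x$ lies in the radical of the ideal $(y)$, then $M\otimes K(y)=0$.}
\end{equation}
In characteristic zero we replace $B$ by a connected commutative model. A \emph{finite odd extension} is then a commutative differential graded algebra $B\otimes_\kk\Lambda(e_1,\dots,e_r)$, where $e_i$ has positive odd degree and $de_i\in B\otimes_\kk\Lambda(e_1,\dots,e_{i-1})$.

Let $\xi\colon J\to B$ be a map with $J$ perfect, and let $J^*$ be the dual of $J$ over $B$. Put
\[
T=\colim\,(B\to J^*\to J^*\otimes J^*\to\cdots),
\]
with maps induced by the dual of $\xi$. This construction commutes with base change. If $\xi\otimes M=0$, then $T\otimes M=0$. For a perfect module $K$, compactness shows that $T\otimes K=0$ if and only if $\xi^{\otimes n}\otimes K=0$ for some $n$. In that case we say that $\xi$ is \emph{nilpotent on $K$}. These modules $K$ form a thick ideal. We call $\xi$ \emph{Koszul nilpotent} if it is nilpotent on some $K(x)$.

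\begin{thm}\label{thm: nilpotence}
Suppose that $\xi\otimes\kk=0$.
\begin{enumerate}[label=\upshape\textbf{(\roman*)}]
\item If $\kk$ has characteristic zero and $B$ is simply connected with cohomology of finite type, then $\xi$ is nilpotent on a finite odd extension.
\item If $\kk$ has characteristic $p$ and $B$ is strictly commutative and simply connected, then $\xi$ is Koszul nilpotent.
\item If $B=C^*(X;\Fp)$, with $X$ simply connected and $H^*(X;\Fp)$ of finite type, then $\xi$ is Koszul nilpotent.
\end{enumerate}
\end{thm}

\begin{proof}[Proof of \textup{(i)} and \textup{(ii)}]
For (i), adjoin a sequence of odd generators so that every class of positive even degree, at every stage, is eventually killed. Call the union $B_\infty$. The cohomology of its augmentation ideal $\overline B_\infty$ lies in odd degrees. An $\mathbb A_\infty$-operation applied to odd classes has even degree, so the minimal $\mathbb A_\infty$-model of $\overline B_\infty$ has zero operations. Hence $\overline B_\infty$ is equivalent as a module to a sum of shifts of $\kk$. Since $T\otimes\kk=0$, we get $T\otimes B_\infty=0$. By compactness, some power of $\xi$ vanishes over a finite stage.

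For (ii), the map $\xi$ descends to a finitely generated differential graded subalgebra of $B$, so we may assume that $B$ is finitely generated. The $2p$-th powers $x_i$ of its generators are cocycles, and $B$ is finite over the Noetherian ring that they generate. Then $H^*K(x)$ is finitely generated over this ring and killed by the $x_i^2$, so it is finite-dimensional. Thus $K(x)$ lies in the thick subcategory generated by $\kk$, and $T\otimes K(x)=0$.
\end{proof}

For the rest of the section $\kk=\Fp$. Let $E=K(\mathbb Z/p,m)$ with $m\geq2$, and let $G=\Omega E$, realized as a simplicial abelian group.

\subsection{Eilenberg--Mac Lane Spaces}

\begin{lem}\label{lem: EM}
Part \textup{(iii)} holds for $X=E$.
\end{lem}

\begin{proof}
By Cartan's computation \cite{cartan}, the algebra $H=H_*(G)$ is a tensor product of algebras $H_i=\kk[a_i]/(a_i^{h_i})$, with $|a_i|\to\infty$. Here $h_i=2$ if $|a_i|$ is odd, and $h_i=p$ otherwise. The normalized chains of $G$ are graded commutative and satisfy the same relations in positive degrees. Choosing representing cycles therefore gives a quasi-isomorphism of algebras $H\to C_*(G)$, and local systems of complexes on $E$ form the category $\D(H)$.

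Perfect $C^*(E)$-modules are equivalent, as a symmetric monoidal category, to the thick subcategory of local systems generated by the constant system $\kk$. Base change to $\kk$ corresponds to taking the stalk. So $\xi$ becomes a ghost in $\D(H)$, as does its tensor product with any object.

Choose $c\geq0$ such that the stalk of $J$ has homology in degrees at least $-c$. Choose $r$ with $|a_i|>c$ for $i>r$. Put $P=H_1\otimes_\kk\dots\otimes_\kk H_r$, viewed as a quotient of $H$, and $H'=\bigotimes_{i>r}H_i$. We first show that $\xi$ is nilpotent on $P$.

The module $P$ is coinduced from the $H'$-module $\Sigma^t\kk$, where $t$ is its top degree. Thus $\xi^{\otimes n}\otimes P$ is adjoint to an $n$-fold ghost $N\to\Sigma^t\kk$ in $\D(H')$, where $N$ has homology in degrees at least $-cn$. Every ghost out of $N$ factors through the cone of a map from a free module that picks minimal generators of $H_*(N)$. Passing to this cone raises the lower bound on homology by at least $c+2$. So our map factors through a module with homology in degrees at least $2n$. It is zero when $2n>t$.

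Let $e_i\in\mathsf{Ext}^2_{H_i}(\kk,\kk)$ be the periodicity class. Its cone is a perfect $H_i$-module. We also regard $e_i$ as a class in $H^{>0}(E)$, and put $K=K(e_1,\dots,e_r)$. Using external tensor products, let
\[
L_i=\cone(e_1)\boxtimes\dots\boxtimes\cone(e_i)\boxtimes\kk\in\D(H).
\]
Then $L_r$ lies in the thick subcategory generated by $P$, so $\xi$ is nilpotent on $L_r\otimes K$.

The class $e_i$ defines a self-map of $L\boxtimes\kk$ that is natural in $L\in\D(H_1\otimes_\kk\dots\otimes_\kk H_{i-1})$. After tensoring with $K$, it is nilpotent for $L=\kk$, and hence for all $L$ in the thick subcategory generated by $\kk$. So $L_i\otimes K$ is the cone of a nilpotent self-map of $L_{i-1}\otimes K$. By descending induction, $\xi$ is nilpotent on $L_0\otimes K=K$.
\end{proof}

\subsection{Principal Fibrations}
Let $X$ be as in (iii), and let $q\colon X'\to X$ be the principal $G$-fibration classified by an essential map $X\to E$. Then $X'$ is again simply connected with cohomology of finite type. We use two theorems on the category $\mathsf K$ of unstable algebras over the Steenrod algebra. In both, $V$ ranges over the finite elementary abelian $p$-groups.
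\begin{itemize}
\item If $Z$ is simply connected and $H^*(Z)$ has finite type, then $[BV,Z]\to\Hom_{\mathsf K}(H^*Z,H^*BV)$ is bijective \cite{lannes}.
\item A map in $\mathsf K$ that induces a bijection on $\Hom_{\mathsf K}(-,H^*BV)$ for all $V$ is an $F$-isomorphism. In particular its kernel consists of nilpotent elements \cite[Part II]{HLS}.
\end{itemize}

\begin{lem}\label{lem: lannes}
There are classes $\tilde z_i\in H^{>0}(X')$ whose restrictions $z_i$ form a regular sequence in $H^*(G)$, such that $H^{>0}(X')$ is the radical of the ideal generated by $q^*H^{>0}(X)$ and the $\tilde z_i$.
\end{lem}

\begin{proof}
Let $R$ be the image of $H^*(X')\to H^*(G)$, and let $Q$ be the unstable algebra $H^*(X')/(q^*H^{>0}(X))$. A map $Q\to H^*BV$ in $\mathsf K$ is realized by a map $BV\to X'$. The composite to $X$ is trivial in cohomology, hence null-homotopic. So $BV\to X'$ lifts to $G$, and the given map factors through $R$. The surjection $Q\to R$ therefore has a kernel consisting of nilpotent elements.

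The action of $G$ on $X'$ gives $\Delta R\subseteq R\otimes H^*(G)$. As $H^*(G)$ is cocommutative, $R$ is a Hopf subalgebra. By \cite[4.4, 7.11]{MM}, $H^*(G)$ is free over $R$, and $R$ is a tensor product of monogenic algebras. Take the $z_i$ to be the polynomial generators of $R$, and lift them arbitrarily.
\end{proof}

\begin{lem}\label{lem: descent}
If $\xi$ becomes Koszul nilpotent over $C^*(X')$, then it is Koszul nilpotent over $C^*(X)$.
\end{lem}

\begin{proof}
Write $q^*$ also for base change of modules. By \eqref{eq: radical} and Lemma \ref{lem: lannes}, there are a finite sequence $y$ in $H^{>0}(X)$ and finitely many of the $\tilde z_i$ such that
\[
M\otimes K(\tilde z)=0,\qquad\text{where }M=q^*(T\otimes K(y)).
\]
We first show that $M=0$. Let $a\colon X'\times G\to X'$ be the action. Since $qa$ agrees with $q$ composed with the projection, $H^*(a^*M)=H^*(M)\otimes_\kk H^*(G)$. Filter this module increasingly by the degree in $H^*(G)$. The class $a^*\tilde z_i$ equals $1\otimes z_i$ plus terms of lower degree in $H^*(G)$. So the $a^*\tilde z_i$ form a regular sequence on $H^*(a^*M)$, and the quotient has associated graded $H^*(M)\otimes_\kk H^*(G)/(z)$. This quotient is the cohomology of $a^*(M\otimes K(\tilde z))=0$. Hence $M=0$.

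Thus some map $g=\xi^{\otimes n}\otimes K(y)$ vanishes over $C^*(X')$. By the Eilenberg--Moore theorem, $C^*(X')\simeq C^*(X)\otimes_{C^*(E)}\kk$. Write $\kk$ as a filtered colimit of perfect modules under $C^*(E)$. The source of $g$ is compact, so for one of them, say $C^*(E)\to L\to\kk$, the composite of $g$ with $K(y)\to K(y)\otimes_{C^*(E)}L$ is zero.

Let $\varphi$ be the map from the fiber of $C^*(E)\to L$ to $C^*(E)$. Then $g$ factors through $K(y)\otimes_{C^*(E)}\varphi$, and $\varphi\otimes_{C^*(E)}\kk=0$. By Lemma \ref{lem: EM}, $\varphi^{\otimes l}\otimes K(e)=0$ for some $l$ and $e$. Pulling $e$ back to $X$, we get $g^{\otimes l}\otimes K(e)=0$. So $\xi$ is nilpotent on the Koszul object $K(y)^{\otimes l}\otimes K(e)$.
\end{proof}

\begin{proof}[Proof of Theorem \textup{\ref{thm: nilpotence}(iii)}]
Construct a tower $\cdots\to X_1\to X_0=X$ by killing one nonzero class of positive degree at each step. Every stage has countably many classes, so we can arrange that each of them eventually dies. Then $\colim_t C^*(X_t)\simeq\kk$. The composite $J\to B\to\kk$ is zero and $J$ is compact, so $\xi$ vanishes over some $C^*(X_t)$. Now apply Lemma \ref{lem: descent} $t$ times.
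\end{proof}

\section{The rigidification criterion}\label{sec: criterion}

\begin{thm}\label{thm: main}
Let $C$ be a coalgebra of commutative type over a field $\kk$, and let $B=C^\vee$. The following are equivalent:
\begin{enumerate}[label=\upshape\textbf{(\roman*)}]
\item $\gamma_C$ is an equivalence;
\item $\gamma_C$ is full on homotopy categories;
\item $\gamma_C$ is essentially surjective;
\item every homology class of every coherent comodule is in the image of a map from a strict comodule;
\item either $\kk$ has positive characteristic and $H^*(B)$ is finitely generated, or $\kk$ has characteristic zero and some finite odd extension of $B$ has finite-dimensional cohomology.
\end{enumerate}
\end{thm}

\begin{proof}
Assume (v). In positive characteristic, let $x_1,\dots,x_r$ generate $H^*(B)$. Then $H^*K(x)$ is finitely generated and killed by the $x_i^2$, so the modules $K(x_1,\dots,x_i)$ form a finite Koszul tower. In characteristic zero, the stages of the odd extension form one. So (i) holds by Theorem \ref{thm: sufficient}. Clearly (i) implies (ii) and (iii), and (iii) implies (iv).

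Now assume (ii) or (iv), so that $C$ is weakly rigid. By Proposition \ref{prop: finite type} and Theorem \ref{thm: finite length}, $H^*(B)$ has finite type and some $F_n\to\kk$ has a bounded unit.

If $C=C_*(X;\kk)$ and $\kk$ has characteristic $p$, we may reduce to $\kk=\Fp$. Indeed, $B$ is quasi-isomorphic to $C^*(X;\Fp)\otimes\kk$. A lift of $\eps_j$ to $F_n$ over this algebra gives one over $C^*(X;\Fp)$, by means of an $\Fp$-linear retraction $\kk\to\Fp$. Finite generation over $\Fp$ implies finite generation over $\kk$.

Theorem \ref{thm: finite rank} gives a factorization $B\to N\to W\to\kk$ of the augmentation, with $H^*(N)$ bounded and $W$ perfect. Let $\xi\colon J\to B$ be the map from the fiber of $B\to W$. The map $B\to W$ becomes split injective over $\kk$, so $\xi\otimes_B\kk=0$. By Theorem \ref{thm: nilpotence}, $\xi^{\otimes l}\otimes_B K=0$ for some $l$, where $K=K(x)$ in positive characteristic and $K$ is a finite odd extension in characteristic zero.

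For any perfect module $P$, the map $P\to W\otimes_BP$ factors through $N\otimes_BP$, which has bounded cohomology. Hence $\xi\otimes_BP$ is surjective on $H^d$ for large $d$. The same then holds for the composite $\xi^{\otimes l}\otimes_B K$. This map is zero, so $H^*(K)$ is bounded, and therefore finite-dimensional.

This proves (v) in characteristic zero. In positive characteristic, let $R\subseteq H^*(B)$ be the subalgebra generated by the $x_i$, and put $K_i=K(x_1,\dots,x_i)$. The module $H^*(K_{i-1})/x_i$ embeds in $H^*(K_i)$. Since $R$ is Noetherian, descending induction and the graded Nakayama lemma show that each $H^*(K_i)$ is finite over $R$. In particular $H^*(B)$ is finitely generated.
\end{proof}

\begin{cor}\label{cor: spectra}
Let $X$ be simply connected, with $H^*(X;\Fp)$ not finitely generated. Then the total homology functor, from parametrized spectra over $X$ to homotopy coherent $\Sigma^\infty_+X$-comodule spectra, is not essentially surjective.
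\end{cor}

\begin{proof}
Take $X$ to be $1$-reduced, and put $C=C_*(X;\Fp)\simeq H\Fp\wedge\Sigma^\infty_+X$. By Theorem \ref{thm: main}, some $M\in\Dh(C)$ has a homology class that is not in the image of any map from a strict comodule. Regard $M$ as a $\Sigma^\infty_+X$-comodule spectrum.

The total homology functor preserves colimits, and sends the standard compact generator to the sphere spectrum with its trivial coaction. If $M$ were in its image, then $H\Fp\wedge M\in\Dh(C)$ would be a filtered colimit of objects of the thick subcategory generated by $\Fp$. These objects have strict models, by Lemma \ref{lem: ff}. But the action $H\Fp\wedge M\to M$ is a map in $\Dh(C)$ that is surjective on homology. This contradicts the choice of $M$.
\end{proof}

\begin{thebibliography}{HKRS17}

\bibitem[Bau98]{baues}
H.-J. Baues, \emph{The cobar construction as a Hopf algebra}, Invent. Math. \textbf{132} (1998), 467--489.

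\bibitem[BF04]{BF}
C. Berger and B. Fresse, \emph{Combinatorial operad actions on cochains}, Math. Proc. Cambridge Philos. Soc. \textbf{137} (2004), 135--174.

\bibitem[Car55]{cartan}
H. Cartan, \emph{Alg\`ebres d'Eilenberg--Mac Lane et homotopie}, S\'eminaire Henri Cartan \textbf{7} (1954--1955).

\bibitem[DGI06]{DGI}
W. G. Dwyer, J. P. C. Greenlees, and S. Iyengar, \emph{Duality in algebra and topology}, Adv. Math. \textbf{200} (2006), 357--402.

\bibitem[DHS88]{DHS}
E. S. Devinatz, M. J. Hopkins, and J. H. Smith, \emph{Nilpotence and stable homotopy theory I}, Ann. of Math. \textbf{128} (1988), 207--241.

\bibitem[DW94]{DW}
W. G. Dwyer and C. W. Wilkerson, \emph{Homotopy fixed-point methods for Lie groups and finite loop spaces}, Ann. of Math. \textbf{139} (1994), 395--442.

\bibitem[GKR20]{GKR}
R. Garner, M. K\c{e}dziorek, and E. Riehl, \emph{Lifting accessible model structures}, J. Topol. \textbf{13} (2020), 59--76.

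\bibitem[GV95]{GV}
M. Gerstenhaber and A. A. Voronov, \emph{Homotopy $G$-algebras and moduli space operad}, Internat. Math. Res. Notices (1995), 141--153.

\bibitem[HKRS17]{HKRS}
K. Hess, M. K\c{e}dziorek, E. Riehl, and B. Shipley, \emph{A necessary and sufficient condition for induced model structures}, J. Topol. \textbf{10} (2017), 324--369.

\bibitem[HLS93]{HLS}
H.-W. Henn, J. Lannes, and L. Schwartz, \emph{The categories of unstable modules and unstable algebras over the Steenrod algebra modulo nilpotent objects}, Amer. J. Math. \textbf{115} (1993), 1053--1106.

\bibitem[HNR19]{HNR}
J. Hall, A. Neeman, and D. Rydh, \emph{One positive and two negative results for derived categories of algebraic stacks}, J. Inst. Math. Jussieu \textbf{18} (2019), 1087--1111.

\bibitem[HS98]{HoS}
M. J. Hopkins and J. H. Smith, \emph{Nilpotence and stable homotopy theory II}, Ann. of Math. \textbf{148} (1998), 1--49.

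\bibitem[HS16]{HS}
K. Hess and B. Shipley, \emph{Waldhausen $K$-theory of spaces via comodules}, Adv. Math. \textbf{290} (2016), 1079--1137.

\bibitem[Lan92]{lannes}
J. Lannes, \emph{Sur les espaces fonctionnels dont la source est le classifiant d'un $p$-groupe ab\'elien \'el\'ementaire}, Publ. Math. IH\'ES \textbf{75} (1992), 135--244.

\bibitem[Lur17]{HA}
J. Lurie, \emph{Higher algebra}, electronic book, 2017.

\bibitem[Mat17]{mathew}
A. Mathew, \emph{Residue fields for a class of rational $\mathbf{E}_\infty$-rings and applications}, J. Pure Appl. Algebra \textbf{221} (2017), 707--748.

\bibitem[MM65]{MM}
J. W. Milnor and J. C. Moore, \emph{On the structure of Hopf algebras}, Ann. of Math. \textbf{81} (1965), 211--264.

\bibitem[Nee11]{neeman}
A. Neeman, \emph{Non-left-complete derived categories}, Math. Res. Lett. \textbf{18} (2011), 827--832.

\bibitem[P\'er20]{peroux}
M. P\'eroux, \emph{Rigidification of connective comodules}, arXiv:2006.09398.

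\bibitem[Pos11]{positselski}
L. Positselski, \emph{Two kinds of derived categories, Koszul duality, and comodule-contramodule correspondence}, Mem. Amer. Math. Soc. \textbf{212} (2011), no.~996.

\bibitem[PRY26]{PRY}
D. Petersen, V. Roca i Lucio, and S. Yalin, \emph{Point-set models for homotopy coherent coalgebras}, arXiv:2601.03101.

\bibitem[Rie]{riedel}
F. Riedel, \emph{Reduced points of $\mathbb{E}_\infty$-rings in positive characteristic}, preprint.

\bibitem[Swe69]{sweedler}
M. E. Sweedler, \emph{Integrals for Hopf algebras}, Ann. of Math. \textbf{89} (1969), 323--335.

\end{thebibliography}
\end{document}
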